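# The sharp convergence rate and the asymptotic shape of bistable fronts with gradient-dependent diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Hilhorst, Petzeltová and Takáč proved that solutions of $\partial_tu=\operatorname{div}\partial\Phi(\varepsilon\nabla u)+\varepsilon^{-1}f(u)$, with $f$ bistable, converge to a front moving with constant normal speed. For their whole class of diffusions and nondegenerate stable states, we find the optimal error. It is $\ell\varepsilon\log(t/\varepsilon)$ to leading order, uniformly in time and in the data, and the explicit constant $\ell$ is sharp on both sides of the front. We also prove that non-radial spreading solutions converge to the travelling wave with a logarithmic delay and a Lipschitz direction-dependent shift. The results cover the $p$-Laplacian for every $1<p<\infty$.

## 1. Introduction

### 1.1 Setting

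We study
$$\partial_tu_\varepsilon=\operatorname{div}A(\varepsilon\nabla u_\varepsilon)+\varepsilon^{-1}f(u_\varepsilon)\quad\text{in }\mathbb R^N\times(0,\infty),\tag{1}$$
where $A(Z)=\partial\Phi(Z)=a(|Z|)Z/|Z|$. The function $u(x,t)=u_\varepsilon(\varepsilon x,\varepsilon t)$ solves
$$\mathcal Nu:=u_t-\operatorname{div}A(\nabla u)-f(u)=0.\tag{2}$$
The hypotheses of [FHPT] are the following.

**(A)** $a\in C[0,\infty)\cap C^1(0,\infty)$, $a(0)=0$, $a>0$ on $(0,\infty)$, and
$$\Lambda_1\le \frac{za'(z)}{a(z)}\le\Lambda_2,\qquad |a'(y)-a'(z)|\le\omega\Big(\frac{|y-z|}{z}\Big)a'(z)\quad\text{for }|y-z|<\frac z2 .$$
Here $\Lambda_1>0$, and $\omega$ is continuous with $\omega(0)=0$.

**(B)** $f$ is Lipschitz, $f(\pm1)=f(\mu)=0$, $f<0$ on $(-1,\mu)$, $f>0$ on $(\mu,1)$, and $\int_{-1}^1f>0$.

Without loss of generality $\Lambda_1<1<\Lambda_2$, $\omega$ is nondecreasing, and $\omega(r)\ge r$. We extend $a$ as an odd function. For the sharp results we also assume:

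**(F)** There are $\beta,\sigma_0>0$ with $f'(s)\le-\beta$ for a.e. $s$ with $1-\sigma_0\le|s|\le1$.

For $f\in C^1$ this means $f'(\pm1)<0$. Proposition 4 shows that (F) cannot be dropped.

A *solution* is a continuous distributional solution with values in $[-1,1]$ whose spatial gradient is bounded on bounded time intervals. The weak solutions of [FHPT] are of this kind. None of our constants depends on the gradient bound. We quote two results.

**(W)** [FHPT, Proposition 3.1]. There is a unique pair $(c,q)$, with $q\in C^1(\mathbb R)$ nonincreasing, such that
$$(a(q'))'+cq'+f(q)=0,\qquad q(\mp\infty)=\pm1,\qquad q(0)=\mu.$$
Moreover $c>0$, $q'(\pm\infty)=0$, and $q'<0$ where $|q|<1$.

**(R)** (Lieberman; see [FHPT, Proposition 2.2].) If $u$ solves (2), then $u$ and $\nabla u$ are bounded and Hölder continuous on $\mathbb R^N\times[1,\infty)$, with constants depending only on $a,f,N$. We use this only for Theorem 2.

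### 1.2 Previous results

Suppose that the initial data stay above $\mu$ locally uniformly in an open set $G$, and below $\mu$ locally uniformly outside $\overline G$. Let $d$ be the signed distance to $\partial G$, negative in $G$. The main theorem of [FHPT] states that, under (A) and (B), $u_\varepsilon\to1$ where $d<ct$ and $u_\varepsilon\to-1$ where $d>ct$, locally uniformly for $t>0$. It applies to solutions obtained by a particular regularisation and gives no rate. It extends [BBS] (the Laplacian) and [ZY] (the $p$-Laplacian with $p>2$).

Finer results are known for special operators.

* For the Laplacian, the delay $\frac{N-1}c\log t$ of spreading solutions goes back to Uchiyama [U]. Roquejoffre and Roussier-Michon [RR] proved, for smooth $f$ satisfying (F), convergence to the wave with a Lipschitz direction-dependent shift. For general initial sets, Hamel and Rossi locate the front up to $o(t)$; see [HR, §2.3]. For the generation and thickness of smooth interfaces see [C, AHM].
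* Du, Gárriz and Quirós [DGQ] treat $u_t=\Delta_pu^m+h(u)$ with $p\ge2$ and $m(p-1)>1$. They prove convergence with a logarithmic delay for *radial* compactly supported data, and locate non-radial fronts up to $O(1)$. After their Corollary 2.1 they state two expectations: non-radial solutions should converge with a Lipschitz direction-dependent shift, and need not become spherical.

To our knowledge, no logarithmic correction was known for $1<p<2$ or for non-homogeneous $a$, and non-radial convergence in dimension $N\ge2$ was open for every $p\ne2$.

### 1.3 New results

Define $P:(-1,1)\to(0,\infty)$ by $P(q)=-q'$, and put
$$W(s)=\exp\Big(-\int_\mu^s\frac{f}{P^2a'(P)}\Big),\qquad \kappa=\frac{\int_{-1}^1W\,a(P)/P}{\int_{-1}^1W},\qquad \ell=\frac{(N-1)\kappa}{c}.$$
Lemma 3.1 shows that $0<\kappa<\infty$. For the Laplacian $\kappa=1$. Also put
$$\Omega(\tau)=1+\int_{1/\tau}^1\omega(r)\,\frac{dr}r\qquad(\tau\ge1).$$
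Always $\Omega(\tau)=o(\log\tau)$. If $\omega$ satisfies the Dini condition, then $\Omega$ is **bounded**. This is the case for every finite sum of $p$-Laplacians.

**Theorem 1 (sharp rate).** *Assume (A), (B), (F), and let $0<\lambda<1-|\mu|$. There is $\rho_0$, and for each $\eta\in(0,1)$ there is $C$, with the following property. For any $\varepsilon>0$ and any solution of (1), set*
$$S=\{y:\ u_\varepsilon(\cdot,0)\ge\mu+\lambda\text{ on }B_{\rho_0\varepsilon}(y)\},\qquad S'=\{u_\varepsilon(\cdot,0)>\mu-\lambda\},$$
$$E_\varepsilon(t)=\ell\,\varepsilon\log(t/\varepsilon)+C\varepsilon\,\Omega(t/\varepsilon).$$
*Then for all $x\in\mathbb R^N$ and all $t\ge C\varepsilon$:*

*(a) $u_\varepsilon(x,t)\ge1-\eta$ if $\operatorname{dist}(x,S)\le ct-E_\varepsilon(t)$;*

*(b) $u_\varepsilon(x,t)\le-1+\eta$ if $\operatorname{dist}(x,S')\ge ct+E_\varepsilon(t)$.*

*Neither statement holds with a smaller constant in place of $\ell$.*

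No regularity of the interface is assumed, so the estimate persists through singularities and changes of topology.

**Theorem 2 (asymptotic shape).** *Assume (A), (B), (F). There is a function $r_*(t)=ct-\ell\log t+O(\Omega(t))$, equal to $ct-\ell\log t$ if $\omega$ is Dini, with the following property. Let $u$ solve (2), with $u(\cdot,0)=-1$ outside $B_\rho(0)$ and $u(\cdot,t)\to1$ locally uniformly. Then there is a $\rho$-Lipschitz function $s_\infty$ on $\mathbb S^{N-1}$ such that*
$$\lim_{t\to\infty}\ \sup_{x\ne0}\Big|u(x,t)-q\Big(|x|-r_*(t)-s_\infty\big(\tfrac x{|x|}\big)\Big)\Big|=0 .$$
*For $N\ge2$ there are data for which $s_\infty$ is not the restriction of an affine function, so the front does not become spherical about any centre.*

This confirms both expectations of [DGQ] for $m=1$ and nondegenerate bistable reactions, and extends them to $1<p<2$ and to all of class (A). We do not treat $m\neq1$, or monostable and combustion reactions.

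For a fixed smooth datum, the time needed to form the layer causes a second logarithmic term, which we also identify.

**Theorem 3 (fixed data).** *Assume (A), (B), (F), and $f(\mu+s)=\nu s+O(s^2)$ with $\nu>0$. Let $u_\varepsilon(\cdot,0)=u_0\in C^2$ have bounded first and second derivatives, with $|\nabla u_0|\ge\lambda_0>0$ where $|u_0-\mu|\le\lambda_0$. Let $d$ be the signed distance to $\Gamma=\{u_0=\mu\}\neq\emptyset$, negative where $u_0>\mu$. Suppose each point of $\Gamma$ lies on the boundary of a ball of radius $\rho_e$ contained in $\{d>0\}$. Fix $0<T<\rho_e/c$ and put $t_\varepsilon=\nu^{-1}\varepsilon|\log\varepsilon|$.*

*For each $\eta>0$ there is $C$ such that, for small $\varepsilon$ and $t_\varepsilon+C\varepsilon\le t\le T$,*
$$u_\varepsilon\ge1-\eta\ \text{ if }d\le c(t-t_\varepsilon)-C\varepsilon,\qquad u_\varepsilon\le-1+\eta\ \text{ if }d\ge c(t-t_\varepsilon)+C\varepsilon .$$
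*For $t\ge T$ the same holds with $E_\varepsilon(t)$ in place of $C\varepsilon$.*

**Proposition 4 (without (F)).** *(i) Under (A) and (B) alone, Theorem 1(a),(b) hold with $E_\varepsilon(t)=\vartheta t$ for any $\vartheta>0$, with $\rho_0,C$ depending on $\lambda,\eta,\vartheta$.*

*(ii) For each integer $m\ge2$ there is a smooth $f$ satisfying (B) such that, for $a(z)=z$, statement (b) fails whenever $E_\varepsilon(1)=o(\varepsilon^{1/m})$.*

Part (i) contains the theorem of [FHPT] recalled above, for all solutions. Part (ii) shows that no algebraic rate holds throughout their class of reactions.

Following [DGQ], we model curvature by a convection term in the wave equation. For singular diffusion the wave has algebraic tails, on which this term is not a small relative perturbation. We therefore correct the wave only away from $\pm1$, flatten its tails, and freeze the curvature on a polynomial sequence of shells. The resulting errors are summable, and the device of Fife and McLeod [FM] absorbs them.

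**Conventions.** Until Section 7 we assume (F), and extend $f$ to $\mathbb R$ with Lipschitz constant $L$ and $f'\le-\beta$ a.e. on $\{|s|\ge1-\sigma_0\}$. By scaling we work with (2).

## 2. Comparison and formation of the layer

A general uniqueness theorem was not available in [FHPT]. The next lemma supplies one. Testing with high powers is an idea from [DH].

**Lemma 2.1.** *Let $D$ be $\mathbb R^N$ or an open half-space. Let $u,v$ be continuous on $\overline D\times[t_0,t_1]$, with bounded spatial gradients. Suppose that $w=u-v$ is bounded above, that $w\le0$ on $\partial D\times[t_0,t_1]$, and that for some $M\in\mathbb R$*
$$w_t-\operatorname{div}\big(A(\nabla u)-A(\nabla v)\big)\le Mw$$
*in distributions on $\{w>0\}$. Then $\sup w_+(\cdot,t_1)\le e^{M(t_1-t_0)}\sup w_+(\cdot,t_0)$.*

*Proof.* Take $t_0=0$ and $m>\sup w_+(\cdot,0)$. Put $z=e^{-Mt}w-m$ and $F=e^{-Mt}(A(\nabla u)-A(\nabla v))$. Then $z_t\le\operatorname{div}F$ on $\{z>-m\}$.

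The map $A$ is continuous and strictly monotone, and the gradients are bounded. So $F\cdot\nabla z\ge0$, and by compactness, for each $\delta>0$ there is $C_\delta$ with
$$|F|\le\delta+C_\delta\,F\cdot\nabla z.$$
Let $\zeta$ be the multiple of $e^{-|x|}$ with integral one, and take $k\ge\max(2,C_\delta\sup z_+)$. Test with $z_+^k\zeta$. This is justified by mollification and a cutoff at infinity, because $z$ is continuous and $z_+$ vanishes near $\{z\le-m\}$. Since $|\nabla\zeta|=\zeta$,
$$\frac1{k+1}\frac d{dt}\int z_+^{k+1}\zeta\le-k\int z_+^{k-1}F\cdot\nabla z\,\zeta+\int z_+^k|F|\zeta\le\delta\int z_+^k\zeta\le\delta\Big(\int z_+^{k+1}\zeta\Big)^{\frac k{k+1}}.$$
Hence $\int z_+\zeta\le(\int z_+^{k+1}\zeta)^{1/(k+1)}\le\delta t$. Letting $\delta\to0$ gives $z\le0$. ∎

Taking $M=L$ gives uniqueness and the comparison principle. A barrier needs to satisfy its differential inequality only where the desired ordering fails.

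**Lemma 2.2.** *Given $0<\lambda<1-|\mu|$ and $\eta>0$, there are $T_0,M_0$ such that $\pm(u(\cdot,0)-\mu)\ge\lambda$ on $B_{M_0}(y)$ implies $\pm u(y,T_0)\ge1-\eta$.*

*Proof.* We treat the upper sign with $y=0$; the other is symmetric. Let $Y'=f(Y)$ with $Y(0)=\mu+\lambda$, and choose $T_0$ with $Y(T_0)\ge1-\eta/2$.

Let $g$ be radial, with $g(0)=0$ and $g'(r)=\min(r,1)^{1/\Lambda_1}$. By (A), $a(\tau g'(r))\le\min(r,1)a(\tau)$ and $\partial_r[a(\tau g'(r))]\le(\Lambda_2/\Lambda_1)a(\tau)$. So $\operatorname{div}A(\tau\nabla g)\le Ca(\tau)$ for all $\tau>0$. Put
$$V=Y(t)-e^{(L+1)t}(\tau_1+\tau g(x)),\qquad\tau_1=\tfrac\eta2e^{-(L+1)T_0}.$$
For $t\le T_0$ and small $\tau$ we have $\mathcal NV\le-\tau_1+Ca(\tau e^{(L+1)T_0})\le0$. Choose $M_0$ with $\tau g\ge2$ outside $B_{M_0}$. Then $V\le u$ initially, and so $u(0,T_0)\ge V(0,T_0)\ge1-\eta$. ∎

## 3. The wave and its correction by curvature

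Write $b=a^{-1}$, $\Psi(v)=\int_0^vb$, $v_0=a(P)$ and $h=v_0/P$. In the variable $s=q$, the wave equation reads
$$v_0'=c-\frac f{b(v_0)},\qquad v_0(\pm1)=0.\tag{3}$$
Note that $P$ is bounded and $0<W\le1$.

**Lemma 3.1.** *Let $\sigma=1-|s|$ and $\alpha=1-\Lambda_1/2$. Then:*

1. $P\ge C^{-1}\sigma^{2/(1+\Lambda_1)}$ *and* $P+v_0\le C\sigma^{\Lambda_1/(1+\Lambda_2)}$;
2. $1-|q(\xi)|\le C|\xi|^{-1-2\Lambda_1}$;
3. $W^\alpha h\le C$.

*Proof.* It suffices to consider $\sigma\le\sigma_0$, where $\beta\sigma\le|f|\le L\sigma$. Put $y=\Psi(v_0)=\int_0^Pza'(z)\,dz$. By (A), $y$ is comparable to $Pv_0$, and $C^{-1}P^{\Lambda_2}\le v_0\le CP^{\Lambda_1}$. With the upper sign near $s=-1$ and the lower sign near $s=1$, (3) gives
$$\frac{dv_0}{d\sigma}=\frac{|f|}P\pm c,\qquad\frac{dy}{d\sigma}=|f|\pm cP.$$
Near $-1$ the function $P$ increases with $\sigma$. So at both ends
$$y\le L\sigma^2+c\sigma P.\tag{4}$$
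This gives the upper bound in part 1.

For the lower bound it suffices to show that, at each point, $y\ge\sigma^2/C$ or $P\ge\sigma/C$. Near $-1$ we have $y\ge\beta\sigma^2/2$. Near $1$, suppose $P<\beta\sigma/(2c)$ at $\sigma_1$, and let $(\sigma_2,\sigma_1]$ be the maximal interval on which this holds. There $dy/d\sigma\ge\beta\sigma/2$, so $P$ increases. If $\sigma_2\ge\sigma_1/2$, then $P(\sigma_1)\ge P(\sigma_2)\ge\beta\sigma_1/(4c)$. Otherwise $y(\sigma_1)\ge3\beta\sigma_1^2/16$.

Part 2 follows by integrating $|d\sigma/d\xi|=P$, since $(1+\Lambda_1)/(1-\Lambda_1)\ge1+2\Lambda_1$.

For part 3, put $X=|f|/P$ and $\chi=v_0/(Pa'(P))\in(0,1/\Lambda_1]$. Then
$$v_0\frac d{d\sigma}\log(W^\alpha h)=\alpha\chi X+(X\pm c)(1-\chi)\ge\frac X2-\frac c{\Lambda_1}.$$
By (4), $W^\alpha h\le h\le C(X^2+X)$. Hence $W^\alpha h$ increases with $\sigma$ wherever it exceeds a fixed constant. It is therefore bounded by the larger of that constant and its value at $\sigma_0$. ∎

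**Lemma 3.2.** *There are $\theta\in(0,\frac14)$ and $p_0,C>0$ with the following property. Let $R$ be large, $\iota=\pm1$ and $\gamma=\iota(N-1)/R$. Then there are $k\in\mathbb R$ and a nonincreasing $U\in C^1(\mathbb R)$, with $a(U')$ Lipschitz, such that:*

1. $|k-\kappa\gamma|\le C\omega(R^{-2\theta})/R$;
2. *the residual* $\mathcal R[U]=(a(U'))'+\gamma a(U')+(c-k)U'+f(U)$ *satisfies* $|\mathcal R[U]|\le R^{-1-2\theta}$ *a.e.;*
3. $\|U-q\|_\infty\le R^{-2\theta}$, *and* $U'(\xi)=0$ *for* $|\xi|\ge R^{1-2\theta}$;
4. $|U'|\le C$, *and* $U'\le-p_0$ *where* $|U|\le1-\sigma_0/2$.

*Proof.* **Step 1: shooting from both ends.** Put $\delta=R^{-1/(8+8\Lambda_2)}$, $J=[-1+\delta,1-\delta]$ and $B=\max_Jh$. By Lemma 3.1, on $J$,
$$1/P\le C\delta^{-2}\le CR^{1/8},\qquad B/v_0\le C\delta^{-2-2\Lambda_2}=CR^{1/4}.$$
For $|k|\le B|\gamma|$, solve
$$v'=c-k+\gamma h-f/b(v)$$
from each endpoint of $J$ towards $\mu$, starting with $v=v_0$. While $v>0$, the difference $e=v-v_0$ satisfies
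$$e'=fm\,e+\gamma h-k,\qquad m=\int_0^1n(v_0+\tau e)\,d\tau,\qquad n=-\Big(\frac1b\Big)'=\frac1{b^2\,a'(b)}>0 .$$
Since $f<0$ to the left of $\mu$ and $f>0$ to the right, the term $fme$ decreases $|e|$ in the direction of integration. Thus
$$|e|\le4B|\gamma|\le CR^{-3/4}v_0,\tag{5}$$
and both solutions reach $\mu$. With $W_k(s)=\exp(-\int_\mu^sfm)$,
$$e(\mu-)-e(\mu+)=\int_JW_k\,(\gamma h-k).$$
This is continuous in $k$, nonnegative at $k=-B|\gamma|$ and nonpositive at $k=B|\gamma|$. Choose $k$ where it vanishes. Then $v$ is continuous on $J$, and
$$k=\gamma\int_JW_kh\Big/\int_JW_k.$$

**Step 2: the value of $k$.** By (5) and (A), $|b(v_0+\tau e)/P-1|\le CR^{-3/4}$ for $\tau\in[0,1]$. Hence
$$|m/n(v_0)-1|\le\epsilon:=C\omega(R^{-1/2}).$$
Since $f$ has one sign on each side of $\mu$, this gives $W^{1+\epsilon}\le W_k\le W^{1-\epsilon}$. So, for large $R$,
$$|W_k-W|\le2\epsilon W^{1-\epsilon}|\log W|\le C\epsilon W^\alpha.$$
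Lemma 3.1(3) now yields $|k-\kappa\gamma|\le C|\gamma|(\epsilon+\delta)$. This proves part 1 for small $\theta$. In particular $|k|\le C/R$.

**Step 3: the profile.** Put $v=v_0$ outside $J$. Define $\tilde U$ as the inverse of $s\mapsto\int_s^\mu1/b(v)$, extended by the constants $\pm1$ where necessary. Then $\tilde U\in C^1$, and $a(\tilde U')=-v(\tilde U)$ is Lipschitz. Since $\int_J|1/b(v)-1/P|\le CR^{-5/8}$,
$$q(\xi+R^{-1/2})\le\tilde U(\xi)\le q(\xi-R^{-1/2}).$$
Where $\tilde U\in J$, the residual is $\gamma(v_0b(v)/P-v)=O(R^{-7/4})$. Elsewhere it is $kP-\gamma v_0=O(R^{-1}\delta^{\Lambda_1/(1+\Lambda_2)})$.

**Step 4: flattening the tails.** Let $D=R^{1/(1+\Lambda_1)}$. By Lemma 3.1(2), $1+\tilde U(D)\le CD^{-1-2\Lambda_1}$. By the mean value theorem there is $\xi_*\in[D,2D]$ with
$$P_*:=|\tilde U'(\xi_*)|\le CD^{-2-2\Lambda_1},\qquad\text{hence}\qquad a(P_*)\le CD^{-2\Lambda_1}.$$
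For $\xi\ge\xi_*$ replace $\tilde U$ by the function $U$ defined by
$$U(\xi_*)=\tilde U(\xi_*),\qquad a(U'(\xi))=-a(P_*)\big(1-(\xi-\xi_*)/D\big)_+ .$$
There $U+1$, $U'$, $(a(U'))'$ and $\gamma a(U')$ are all $O(D^{-1-2\Lambda_1})$. So the residual is $O(R^{-1-\Lambda_1/(1+\Lambda_1)})$, and $U'=0$ for $\xi\ge3D$. Treat the other tail in the same way.

Parts 2 and 3 follow for small $\theta$, and part 4 follows from (5). ∎

## 4. Spherical fronts and the proof of Theorem 1

Let $R_j=j^{1/\theta}$. Then $R_j^{-2\theta}=j^{-2}$ and $R_{j+1}-R_j\le CR_j^{1-\theta}$. Fix $\iota=\pm1$, and let $k_j,U_j$ be given by Lemma 3.2 with $R=R_j$. Put $c_\iota(r)=c-k_j$ for $R_j\le r<R_{j+1}$. For $r$ beyond a large constant $R_*$,
$$\frac c2\le c_\iota(r)\le2c,\qquad \frac c{c_\iota(r)}=1+\frac{\iota\ell}r+O\Big(\frac{\omega(r^{-\theta})}r\Big).\tag{6}$$

An *$\iota$-radius* is a continuous piecewise linear function $r(t)\ge R_*$ with $r'=\iota c_\iota(r)$ a.e. It expands if $\iota=1$ and shrinks if $\iota=-1$. We associate with it the phase
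$$\xi(x,t)=\iota(|x|-r(t)).$$

Suppose an $\iota$-radius takes time $t$ to travel between $r_1<r_2$, in either order. Integrating (6) gives
$$ct=r_2-r_1+\iota\ell\log(r_2/r_1)+O(\Omega(r_2/r_1)).$$
As $r_2/r_1$ is comparable to $1+t/r_1$,
$$r_2-r_1=ct-\iota\ell\log(1+t/r_1)+O\big(\Omega(1+t/r_1)\big).\tag{7}$$

**Proposition 4.1.** *If $R_*$ is large, there are $\eta_*,C>0$ with the following property. Let $r$ be an $\iota$-radius with $r\ge\rho\geq R_*$ on $[t_0,t_1]$, and let $0\le\eta_0\le\eta_*$. If a solution satisfies $u\ge q(\xi)-\eta_0$ at time $t_0$, then on $[t_0,t_1]$*
$$u\ge q\big(\xi+C(\eta_0+\rho^{-\theta})\big)-\eta_0e^{-\beta(t-t_0)}-Cr(t)^{-\theta}.$$
*If instead $u\le q(\xi)+\eta_0$ at time $t_0$, then*
$$u\le q\big(\xi-C(\eta_0+\rho^{-\theta})\big)+\eta_0e^{-\beta(t-t_0)}+Cr(t)^{-\theta}.$$

*Proof.* Let $j=j(t)$ be the index of the shell containing $r(t)$. Let $\mathcal M$ be the measure on $[t_0,t_1]$ consisting of:

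* the density $C_1r(t)^{-1-\theta}$, with $C_1$ fixed below;
* a mass $j(t_0)^{-2}$ at $t_0$;
* a mass $j^{-2}+j'^{-2}$ whenever the index changes from $j$ to $j'$.

Since $r$ is monotone with speed at least $c/2$, any interval on which $r\ge\rho'$ has measure at most $C\rho'^{-\theta}$. Define
$$g(t)=\eta_0e^{-\beta(t-t_0)}+\int_{[t_0,t]}e^{-\beta(t-t')}d\mathcal M(t'),\qquad z(t)=\frac{L+\beta}{p_0}\int_{t_0}^tg .$$
Split the first integral into unit intervals and use $r(t)\le C(1+t-t')r(t')$. This gives
$$g(t)\le\eta_0e^{-\beta(t-t_0)}+Cr(t)^{-\theta}.$$
By Fubini's theorem, $z(t)\le C(\eta_0+\rho^{-\theta})$. So $g\le\sigma_0/2$ and $z\le1$ if $R_*$ is large and $\eta_*$ is small.

Put $V=U_j(\xi+z)-g$. This function is spatially constant near $x=0$. Between changes of index,
$$\mathcal NV=z'U_j'-g'+f(U_j)-f(U_j-g)-\mathcal R[U_j]-\iota(N-1)\Big(\frac1{|x|}-\frac1{R_j}\Big)a(U_j').$$
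Where $U_j'\ne0$ we have $\big||x|-R_j\big|\le CR_j^{1-\theta}$. The last two terms are therefore bounded by $C_1r^{-1-\theta}$ for a suitable $C_1$. Hence
$$\mathcal NV\le\frac{L+\beta}{p_0}\,g\,U_j'+\beta g+f(U_j)-f(U_j-g).$$
If $|U_j|\le1-\sigma_0/2$, this is nonpositive because $U_j'\le-p_0$. Otherwise $f(U_j)-f(U_j-g)\le-\beta g$, and it is again nonpositive.

Since $\|U_j-q\|_\infty\le j^{-2}$, we have $V\le u$ at time $t_0$, and $V$ jumps downwards at each change of index. Lemma 2.1, applied on successive intervals, gives $V\le u$. This proves the lower bound. The upper bound follows in the same way from $U_j(\xi-z)+g$. ∎

The same computation with $U_j=q$, $\xi=x_1-ct$ and $\mathcal M=0$ gives planar stability. If $\eta_0\le\eta_*$, then
$$|u-q(x_1-ct)|\le\eta_0\text{ at time }t_0\quad\Longrightarrow\quad|u-q(x_1-ct)|\le C\eta_0\text{ for }t\ge t_0.\tag{8}$$

**Corollary 4.2.** *Given $0<\lambda<1-|\mu|$, there are $\rho_0,T_0,C$ with the following property. Let $t\ge T_0$, and let $r$ be an $\iota$-radius with $r\ge\rho_0$ on $[0,t]$.*

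*(i) If $u(\cdot,0)\ge\mu+\lambda$ where $\xi(\cdot,0)<0$, then $u\ge q(\xi+C)-Ce^{-\beta t}-Cr(t)^{-\theta}$ at time $t$.*

*(ii) If $u(\cdot,0)\le\mu-\lambda$ where $\xi(\cdot,0)>0$, then $u\le q(\xi-C)+Ce^{-\beta t}+Cr(t)^{-\theta}$ at time $t$.*

*Proof.* For (i), Lemma 2.2 gives $u(\cdot,T_0)\ge1-\eta_*$ where $\xi(\cdot,0)\le-M_0$. Choose $M>M_0$ with $q(M-M_0)\le-1+\eta_*$. Then $u(\cdot,T_0)\ge q(\xi(\cdot,0)+M)-\eta_*$ everywhere.

Let $\tau=2M/c$. If $\rho_0$ is large, $r$ extends as an $\iota$-radius to $[-\tau,t+\tau]$, and $\xi(\cdot,-\tau)\ge\xi(\cdot,0)+M$. Apply Proposition 4.1 from time $T_0$ with the radius $r(\cdot-T_0-\tau)$, which differs from $r$ by a bounded amount. Part (ii) is symmetric, with the radius $r(\cdot-T_0+\tau)$. ∎

**Proof of Theorem 1.** By scaling, take $\varepsilon=1$.

(a) Let $r$ be the expanding radius with $r(0)=\rho_0$. By (7),
$$r(t)=ct-\ell\log t+O(\Omega(t)).$$
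Apply Corollary 4.2(i) with centre $y\in S$. For $t\ge C$ it gives $u(x,t)\ge1-\eta$ whenever $|x-y|\le r(t)-C$.

(b) Fix $t\ge C$ and a large $\rho_1=\rho_1(\eta)\ge\rho_0$. Let $r$ be the shrinking radius with $r(t)=\rho_1$. By (7),
$$r(0)=ct+\ell\log t+O(\Omega(t)).$$
If $\operatorname{dist}(x,S')\ge r(0)$, then Corollary 4.2(ii) with centre $x$ gives
$$u(x,t)\le q(\rho_1-C)+Ce^{-\beta t}+C\rho_1^{-\theta}\le-1+\eta .$$

*Sharpness of (a).* For any fixed large $\rho$, take data equal to $1$ on $B_\rho$ and to $-1$ outside $B_{\rho+1}$. Then $0\in S$. Corollary 4.2(ii) with $\iota=1$ gives $u\le-1+\eta$ for $|x|\ge ct-\ell\log t+C\Omega(t)$ and large $t$.

*Sharpness of (b).* With $r$ as in (b), take data equal to $-1$ on $B_{r(0)-1}$ and to $1$ outside $B_{r(0)}$. Corollary 4.2(i) gives $u(x,t)\ge1-\eta$ for $|x|=\rho_1+C$. These points satisfy $\operatorname{dist}(x,S')\ge ct+\ell\log t-C\Omega(t)$.

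Since $\Omega(t)=o(\log t)$, the constant $\ell$ cannot be lowered in either statement. ∎

## 5. Proof of Theorem 2

As in [RR], we trap the solution, bound its angular oscillation and identify its limits. Their angular estimate differentiates the equation; we use the reflection argument of Jones [J] instead. We then obtain convergence of the shift by comparison with off-centre spheres.

We begin with a Liouville theorem, proved by sliding in the spirit of [BH].

**Lemma 5.1.** *Let $Q$ solve (2) with $N=1$ for all $t\in\mathbb R$. Suppose $Q$ is nonincreasing in $x$ and $q(x-ct+C)\le Q\le q(x-ct-C)$. Then $Q$ is a translate of $q(x-ct)$.*

*Proof.* Write $\xi=x-ct$. After a translation, $0$ is the least number $z$ such that $Q\le q(\xi-z)$ on $\mathbb R^2$. Let $I=\{|q|\le1-\sigma_0/3\}$, a compact interval, and put
$$m(t)=\min_{\xi\in I}\big(q(\xi)-Q(\xi+ct,t)\big)\ge0.$$

Suppose $m\ge m_0>0$ on some half-line $(-\infty,t_0]$. Choose $z>0$ with $\|q-q(\cdot+z)\|_\infty\le\min(m_0,\sigma_0/3)$, and put $w=Q-q(\xi+z)$. Where $w>0$ and $t\le t_0$, we have $\xi\notin I$ and $q(\xi+z)<Q\le q(\xi)$. These values lie in one component of $\{|s|\ge1-\sigma_0\}$, so
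$$f(Q)-f(q(\xi+z))\le-\beta w.$$
Apply Lemma 2.1 with $M=-\beta$, and let the initial time tend to $-\infty$. We get $w\le0$ for $t\le t_0$, and then for all $t$. This contradicts minimality.

So $m(t_n)\to0$ for some $t_n\to-\infty$. By (R), a subsequence of $Q(x+ct_n,t+t_n)$ converges to a solution $Q_\infty$. The function $w=q(\xi)-Q_\infty\ge0$ vanishes at a point of $I\times\{0\}$.

In the strip $\{|q(\xi)|<1\}$, $w$ is a weak solution of $w_t=(a_0w_x)_x+f_0w$. Here $|f_0|\le L$, and $a_0$ is the difference quotient of $a$ between $q'$ and $\partial_xQ_\infty$. Since $q'\ne0$ in the strip, $a_0$ is locally bounded above and away from zero. The parabolic Harnack inequality [AS] gives $w=0$ in the strip for $t\le0$.

By monotonicity, $Q_\infty(\cdot,0)=q$ on all of $\mathbb R$, and the convergence $Q(\cdot+ct_n,t_n)\to q$ is uniform. Now (8) gives $Q=q(\xi)$. ∎

Let $u$ be as in Theorem 2, and let $r$ be the expanding radius with $r(0)=\rho_0$. By (6) and (7), $r(t)=ct-\ell\log t+O(\Omega(t))$ and $r'=c+O(1/t)$. If $\omega$ is Dini, the error in (6) is integrable, so $r(t)-ct+\ell\log t$ converges. It therefore suffices to prove the theorem with $r_*=r$.

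**Step 1: trapping.** Any two expanding radii are time translates of each other. Apply Corollary 4.2(ii) from time $0$, and Corollary 4.2(i) from a time when $u\ge\mu+\lambda$ on $B_{\rho_0}$. Uniformly in $x$, as $t\to\infty$,
$$q(|x|-r(t)+C)-o(1)\le u(x,t)\le q(|x|-r(t)-C)+o(1).\tag{9}$$
For large $t$ and $e\in\mathbb S^{N-1}$ define
$$X(e,t)=\max\{\tau\ge0:u(\tau e,t)\ge\mu\},\qquad s(e,t)=X(e,t)-r(t).$$
By (9), $s$ is bounded.

**Step 2: reflection.** We claim that
$$|x'|^2-|x|^2\ge2\rho|x'-x|\quad\Longrightarrow\quad u(x',t)\le u(x,t).\tag{10}$$
For $x\ne x'$, the hypothesis says that the half-space $D$ of points closer to $x'$ than to $x$ misses $B_\rho(0)$. So $u(\cdot,0)=-1$ in $D$. Lemma 2.1, applied in $D$ to $u$ and its reflection in $\partial D$, proves (10).

Let $X=X(e,t)\le X'=X(e',t)$. Then
$$X'^2-X^2\le2\rho|X'e'-Xe|.$$
Otherwise (10) would give $\mu=u(X'e',t)\le u((X+\delta)e,t)<\mu$ for small $\delta>0$. Since $|X'e'-Xe|\le X'-X+X|e-e'|$, we obtain
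$$|s(e,t)-s(e',t)|\le(\rho+o(1))\,|e-e'|.\tag{11}$$

**Step 3: the profile.** We claim that
$$\epsilon(t):=\sup_{x\ne0}\big|u(x,t)-q\big(|x|-X(x/|x|,t)\big)\big|\to0.\tag{12}$$
Take any $t_n\to\infty$ and $e_n\to e$ with $s(e_n,t_n)\to\bar s$. By (R), a subsequence of $u(x+r(t_n)e_n,t+t_n)$ converges locally uniformly, together with its gradient, to an entire solution $Q$.

By (10), $Q(x',t)\le Q(x,t)$ whenever $(x'-x)\cdot e>0$. So $Q$ depends only on $x\cdot e$ and $t$, and is nonincreasing in $x\cdot e$. By (9) and Lemma 5.1, it is a translate of the wave. Since $Q(\bar se,0)=\mu$, we have $Q=q(x\cdot e-ct-\bar s)$.

This proves (12) on the regions where $|x|-r(t)$ is bounded, and (9) controls the rest.

**Step 4: convergence of the shift.** Fix $e$ and a large $T$, and put $K=\sqrt T$. For $x=|x|e'\neq0$,
$$|x-Ke|\ge(x-Ke)\cdot e'=|x|-K+\tfrac K2|e-e'|^2 .$$
Together with (11), this gives
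$$|x-Ke|-(X(e,T)-K)\ge|x|-X(e',T)-2\rho|e-e'|+\tfrac K2|e-e'|^2\ge|x|-X(e',T)-\frac{2\rho^2}K .$$
Choose $\tau=O(K)$ with $r(T-\tau)=X(e,T)-K$. By (12), for all $x$,
$$u(x,T)\ge q\big(|x-Ke|-r(T-\tau)\big)-\epsilon(T)-C/K .$$
Proposition 4.1, with centre $Ke$, now gives
$$u(x,t)\ge q\big(|x-Ke|-r(t-\tau)+\delta_T\big)-o(1)\qquad(t\to\infty),$$
where $\delta_T\to0$ as $T\to\infty$.

For all $t\ge T$ we have $r(t)-r(t-\tau)=c\tau+O(K/T)$. Comparing with $t=T$ gives
$$r(t-\tau)=r(t)+s(e,T)-K+O(T^{-1/2}).$$
Evaluate the lower bound at $x=X(e,t)e$, where $u=\mu=q(0)$. This yields
$$\liminf_{t\to\infty}s(e,t)\ge s(e,T)-\delta_T-CT^{-1/2}.$$
Taking the upper limit as $T\to\infty$ shows that $s(e,t)$ has a limit $s_\infty(e)$. By (11), the convergence is uniform and $s_\infty$ is $\rho$-Lipschitz. With (12), this proves the convergence statement.

**Step 5: a non-spherical example.** Let $N\ge2$, let $e_1,e_2$ be orthonormal, and let $K$ be large. Take data equal to $1$ on the two balls $B_{\rho_0}(\pm Ke_1)$, and equal to $-1$ outside the two balls $B_{\rho_0+1}(\pm Ke_1)$. Corollary 4.2(i) gives $s_\infty(\pm e_1)\ge K-C$, with $C$ independent of $K$.

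The data equal $-1$ outside each of the two balls with centre $\mp K^2e_2$ and radius $K^2+\rho_0+2$. By (7), this radius equals $r(\tau)$ with $c\tau\le K^2+C\log K$. Since $r(t+\tau)-r(t)\to c\tau$, Corollary 4.2(ii) gives $s_\infty(\pm e_2)\le C\log K$.

So $s_\infty(e)+s_\infty(-e)$ is not constant for large $K$, and $s_\infty$ is not affine. ∎

## 6. Proof of Theorem 3

Let $u$ solve (2) with datum $u_0(\varepsilon x)$, and put $\phi=u_0-\mu$. We first show that there are $g_0,\lambda,C>0$ such that, at time $t_1=\nu^{-1}\log(g_0/\varepsilon)$,
$$\pm\phi(\varepsilon x)\ge C\varepsilon\quad\Longrightarrow\quad\pm(u(x,t_1)-\mu)\ge\lambda.\tag{13}$$
We treat the upper sign. The other is symmetric, and every sufficiently small $g_0$ works for both.

**An auxiliary function.** Choose $K_0$ with $|f(\mu+s)-\nu s|\le K_0s^2$ for $|s|\le2$. Fix $m\ge3+1/\Lambda_1+4K_0/\nu$. For large $k$ put
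$$\tau=(1-k\zeta)_+,\qquad H(\zeta)=\frac{1-\tau^m}{km},\qquad H_1(\zeta)=H-\zeta H'=\frac{1-m\tau^{m-1}+(m-1)\tau^m}{km}.$$
Then $H\in C^2$ is concave, $H'=\tau^{m-1}$ and $H(\zeta)\le\zeta$.

The numerator of $H_1$ is positive on $\tau\geq0$, except for a double zero at $\tau=1$. For $\tau\ge\tau_0(m)$ we have $H_1\ge(m-2)|H|$. For $\tau\le\tau_0(m)$ we have $H_1\ge c_mkH^2$, with $c_m>0$. So for large $k$, $K_0H^2\le\frac\nu2H_1$ wherever $H\ge-2$. Therefore
$$\nu\zeta H'-f(\mu+H)\le-\tfrac\nu2H_1\qquad\text{where }H\ge-2.\tag{14}$$
Increase $k$ so that $H\ge-2$ and $\tau>0$ together imply $|\zeta|\le\lambda_0/2$.

**The barrier.** Put $g=\varepsilon e^{\nu t}$. While $g\le g_0\le1$, define
$$V=\mu+H(\zeta),\qquad\zeta=e^{\nu t}\phi(\varepsilon x)-Bg^{1+\Lambda_1},$$
where $B$ and $g_0$ will satisfy $Bg_0^{1+\Lambda_1}\le\lambda_0/2$. Initially $V\le u$.

On $\{V>u\}$ we have $H>-2$. If also $\tau>0$, then $|\phi|\le\lambda_0$, so
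$$\lambda_0\,g\tau^{m-1}\le|\nabla V|\le C,\qquad|D^2V|\le Cg^2\tau^{m-2}.$$
By (A), $|DA(Z)|\le C|Z|^{\Lambda_1-1}$ for bounded $Z\neq0$. Hence
$$|\nabla(A(\nabla V))|\le Cg^{1+\Lambda_1}\tau^{(m-1)\Lambda_1-1}\le Cg^{1+\Lambda_1}.$$
The flux $A(\nabla V)$ is continuous and vanishes where $\tau=0$, so this bound holds weakly throughout $\{V>u\}$. By (14), on that set
$$\mathcal NV\le-\tfrac\nu2H_1-\nu\Lambda_1Bg^{1+\Lambda_1}H'+C_2g^{1+\Lambda_1},$$
with $C_2$ independent of $B$ and $g_0$.

Take $B=2C_2/(\nu\Lambda_1)$. Then $\mathcal NV\le0$ where $H'\ge\frac12$. Elsewhere $H_1$ is bounded below by a positive constant, so $\mathcal NV\le0$ if $g_0$ is small. Lemma 2.1 gives $V\le u$. At time $t_1$ we have $\zeta\ge1/k$ wherever $\phi\ge C\varepsilon$. This proves (13) with $\lambda=1/(km)$.

**Propagation.** Following the gradient flow of $u_0$ to $\Gamma$ shows that $|\phi|\ge\lambda_0\min(1,|d|)$. So at the time $\varepsilon t_1=t_\varepsilon+O(\varepsilon)$ we have $\pm(u_\varepsilon-\mu)\ge\lambda$ wherever $\mp d\ge C\varepsilon$.

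The bounds on $\nabla u_0$ and $D^2u_0$ give interior tangent balls of a uniform radius $\rho_i>0$. Every $x$ is then at distance $(\rho_i+d(x))_+$ from the centre of a ball of radius $\rho_i$ in $\{d<0\}$. It is also at distance $(\rho_e-d(x))_+$ from the centre of a ball of radius $\rho_e$ in $\{d>0\}$.

Reduce both radii by $C\varepsilon$, rescale, and start at time $t_1$. Apply Corollary 4.2(i) with $\iota=1$ to the first ball, and Corollary 4.2(ii) with $\iota=-1$ to the second. Since $cT<\rho_e$, both rescaled radii stay of order $1/\varepsilon$ up to time $T/\varepsilon$. The corrections in (7) are therefore bounded, which proves the statement for $t\le T$.

For $t\ge T$, apply Theorem 1 from time $\varepsilon t_1$. At that time $\operatorname{dist}(x,S)\le(d(x)+C\varepsilon)_+$ and $\operatorname{dist}(x,S')\ge d(x)-C\varepsilon$. ∎

## 7. Proof of Proposition 4

**(i)** Extend $f$ by zero outside $[-1,1]$, and define
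$$f_n(s)=\begin{cases}f(s)-\frac1n\min\{s+1+\frac1n,\ \mu-s\},&s\le\mu,\\[2pt] \min\{f(s),\ L(1-\frac1n-s)\},&s\ge\mu.\end{cases}$$
Then $f_n\le f$ on $[-1,1]$. For large $n$, the function $\tilde f_n=f_n(\cdot-\frac1n)$ satisfies (B) and (F), with middle zero $\mu+\frac1n$. Also $\tilde f_n\to f$ uniformly on $[-1,1]$.

The function $u+\frac1n$ is a supersolution for $\tilde f_n$ and is at least $-1$. The proof of Theorem 1(a) uses only these two properties. So (a) follows once we show that the wave speeds $c_n$ tend to $c$.

Let $v_n$ be the corresponding solutions of (3), and put $y_n=\Psi(v_n)$. Then
$$y_n'=c_n\,b(\Psi^{-1}(y_n))-\tilde f_n,\qquad y_n(\pm1)=0.$$
Thus $0\le y_n(s)\le\int_s^1\tilde f_n\le C$. Since $v_n'\ge c_n$ on $(-1,\mu)$, the speeds $c_n$ are bounded.

By the Arzelà–Ascoli theorem, every subsequence has a further subsequence converging to a solution $(c_\infty,y)$ of the same problem for $f$, with $c_\infty\geq0$ and $y\ge0$. On $(-1,\mu]$ we have $y(s)\ge-\int_{-1}^sf>0$. At a zero in $(\mu,1)$ we would have $y'=-f\ne0$, which contradicts $y\geq0$. So $y$ defines a wave, and $c_\infty=c$ by (W).

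Statement (b) follows from the symmetric approximation of $f$ from above.

**(ii)** Take $f$ smooth, satisfying (B), with $f'(1)<0$ and $f(s)=-(1+s)^{m+1}$ near $-1$. Here $P'=c-f/P$. So $P\ge c(1+s)$ on $(-1,\mu]$, and $-f/P^2\le C_0$ on $(-1,1)$. Also $P\ge(1-s)/C$ near $1$, because $1$ is a hyperbolic saddle of the wave equation.

Put $B=1+2C_0$ and $\psi=e^{B(1-s)}-1$. For small $\sigma>0$ let $k=\sigma/C_1$. If $C_1$ is large, then $\tilde P=P-k\psi\ge P/2$ on $[-1+\sigma,1)$. On this interval
$$\tilde P'+f/\tilde P\ge c+kB(\psi+1)-2C_0k\psi\ge c+k .$$
Define $Q$ by $Q'=-\tilde P(Q)$ on $(-\infty,0]$ and $Q=-1+\sigma$ on $[0,\infty)$. Then $Q(x_1-(c+k)t)$ is a subsolution wherever it exceeds $-1+\sigma$.

Take a datum that is a nonincreasing function of $x_1$, equal to $1$ for $x_1\le0$ and to $\mu-\lambda$ for $x_1\ge1$. Comparison with the equation $Y'=f(Y)$ gives $u\ge-1+\sigma$ on $[0,T]$, with $\sigma$ comparable to $T^{-1/m}$ for large $T$. By Lemma 2.1, $u(x,T)\ge Q(x_1-(c+k)T)$. Hence
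$$u(x,T)\ge\mu\qquad\text{for }x_1\le cT+T^{1-1/m}/C-C\log T.$$
With $T=1/\varepsilon$, the front of $u_\varepsilon$ at time $1$ is ahead by at least a multiple of $\varepsilon^{1/m}$. ∎
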